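# Generic simplicity for conformally covariant operators without perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canzani proved that the non-zero eigenvalues of an elliptic, formally self-adjoint, conformally covariant operator are simple for a generic conformal factor, provided that the operator acts on functions or has no rigid eigenspaces. We give a one-page proof that uses only the symmetry of the operator and the separability of the space of sections. It uses no perturbation theory, transversality, min–max principle, continuity of eigenvalues or elliptic estimate. It also removes the unique continuation hypothesis from her bound on generic multiplicities. We then deduce the statements for generic metrics, and show by an example that non-rigidity cannot be assumed at a single metric only.

## 1. Introduction

### Setting

Let $M$ be a closed manifold and $\mathcal M$ its space of Riemannian metrics. Spaces of metrics, functions and sections carry the $C^\infty$ topology. A set is *meagre* if it is a countable union of nowhere dense sets, and *residual* if its complement is meagre.

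The setting is that of [Can]. For each $g\in\mathcal M$ we are given a real or complex vector bundle $E_g$ of rank $r$ with a fibre product $(\cdot,\cdot)$. We are also given an elliptic differential operator $P_g$ of order $m\ge1$ on the space $\Gamma(E_g)$ of smooth sections. It is formally self-adjoint for $\langle u,v\rangle=\int_M(u,v)\,dv_g$. *Conformal covariance* means the following.

**(A)** There are real numbers $a\ne b$ such that, for every $g$ and every $f\in C^\infty(M,\mathbb R)$,
$$P_{e^fg}=\kappa^{-1}\circ e^{-bf/2}\circ P_g\circ e^{af/2}\circ\kappa$$
for some fibrewise isometry $\kappa:E_{e^fg}\to E_g$.

**(B)** For $g'$ near any given $g$, there are bundle isomorphisms $\tau_{g'}:E_{g'}\to E_g$ such that the coefficients of $\tau_{g'}P_{g'}\tau_{g'}^{-1}$ depend continuously on $g'$.

Examples include the conformal Laplacian and the Paneitz, GJMS and Dirac operators.

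Call a vector space $V$ of sections *uniform* if the functions $|u|^2$, $u\in V$, are all constant multiples of one function. Equivalently, any two elements of $V$ of $L^2$ norm one have the same length at every point. A *rigid* eigenspace, in the sense of [Can, Definition 2.2], is thus a uniform eigenspace of dimension at least two.

The non-zero elements of a uniform space all have the same zero set. Evaluation at a point outside that set is injective, so
$$\dim V\le r\qquad\text{for every uniform }V. \tag{1}$$

### Results

**Theorem 1.** *Fix $g\in\mathcal M$. For all $f$ in a residual subset of $C^\infty(M,\mathbb R)$, every eigenspace of $P_{e^fg}$ with non-zero eigenvalue is uniform, that is, one-dimensional or rigid. In particular, for these $f$ the non-zero eigenvalues of $P_{e^fg}$*

1. *have multiplicity at most $r$;*
2. *are simple, if $P$ acts on functions;*
3. *are simple, if $P$ has no rigid eigenspaces on the conformal class of $g$.*

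Parts 2 and 3 are Canzani's main theorems [Can, Theorems 2.1 and 2.3]. Part 1 is her Theorem 2.5 without its unique continuation hypothesis.

The hypothesis of [Can, Theorem 2.3] is worded "$P_g$ has no rigid eigenspaces". The proof there (§6.1.1) applies it to arbitrary metrics conformal to $g$, and part 3 states it in that form. If it is imposed at the single metric $g$, the statement is false, as Section 4 shows. The next theorem gives the weakest possible hypothesis.

**Theorem 2.** *Let $X$ be either $\mathcal M$ or a conformal class.*

1. *For a residual set of $g\in X$, all non-zero eigenvalues of $P_g$ have multiplicity at most $r$. In particular, they are simple if $P$ acts on functions.*
2. *The non-zero eigenvalues of $P_g$ are all simple for a residual set of $g\in X$ if and only if, for a dense set of $g\in X$, no non-zero eigenvalue of $P_g$ has a rigid eigenspace.*

This contains [Can, Corollaries 2.4 and 2.6]. We neither use nor reprove the separate theorem of [Can] on continuity of eigenvalues.

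### Earlier proofs

Generic simplicity goes back to Albert [Al] and Uhlenbeck [U]. The proofs known to me use one of three methods.

* **Analytic perturbation theory.** One constructs Rellich–Kato eigenvalue branches and splits a multiple eigenvalue to first order. One then repeats this while controlling the other eigenvalues, and proves openness separately. This method was used for the Laplacian in a conformal class by Bleecker–Wilson [BW] and Bando–Urakawa [BU], for the Dirac operator by Dahl [D] (see also [SX, §3.1]), and in the present generality by Canzani [Can]. Chatzakou and Helffer [CH] recently gave an abstract version for potential perturbations of semibounded scalar operators with compact resolvent. They observe that unique continuation is not needed there.
* **Transversality.** Uhlenbeck [U] used the Sard–Smale theorem. Transversality methods give finer results for particular operators, such as the codimension formulas of Greilhuber–Kepplinger [GK]. They also give the equivariant theorem of Morozov–Shelukhin [MS] for scalar conformally covariant operators, under strong unique continuation and a condition on the symbol.
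* **Rayleigh quotients.** Guillemin, Legendre and Sena-Dias [GLS] treat the Laplacian in a conformal class by the variational principle.

### What is new

All three methods need a theory of how the spectrum responds to a perturbation. The proof of Theorem 1 never perturbs an eigenvalue, and does not even need eigenvalues to exist. It compares two exceptional conformal factors with each other. If their eigensections are close, a $2\times2$ determinant shows that the difference of the corresponding weights avoids an open cone. Separability then shows that the exceptional set is meagre. There is no openness step and no induction on multiplicities.

Section 2 contains the whole proof. Ellipticity and (B) are used only for Theorem 2, through one compactness lemma.

The ingredients have antecedents. The reduction to a weighted eigenvalue problem and identity (2) below are standard. The role of $|u|^2-|v|^2$ is the same as in [Can]. The determinant is modelled on the orthogonality relations of two-parameter spectral theory [At]. The covering argument is in the spirit of Zajíček's proof that monotone operators are generically single-valued [Z]. I have not seen these ideas combined to prove generic simplicity.

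## 2. Proof of Theorem 1

Fix $g$ and write $E=E_g$. Let $W\subset C^\infty(M,\mathbb R)$ be the open set of positive functions.

**Proposition 3.** *Let $P:\Gamma(E)\to\Gamma(E)$ be any linear map with $\langle Pu,v\rangle=\langle u,Pv\rangle$ for all $u,v$. For all $w\in W$ outside a meagre set, each of the spaces*
$$V(w,\lambda)=\{u\in\Gamma(E):Pu=\lambda wu\},\qquad\lambda\in\mathbb R\setminus\{0\},$$
*is uniform.*

*Proof.* Let $Z\subset W\times\Gamma(E)\times\Gamma(E)$ be the set of triples $z=(w,u,v)$ such that $u,v\in V(w,\lambda)$ for some real $\lambda\ne0$, and $|u|^2,|v|^2$ are linearly independent. Put $\pi(z)=w$. We must show that $\pi(Z)$ is meagre.

The space $Z$ is a subspace of a separable metrizable space, so every open cover of it has a countable subcover. It therefore suffices to show that each $z_0\in Z$ has an open neighbourhood $N$ in $Z$ with $\pi(N)$ nowhere dense.

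*Step 1: a determinant.* For $z=(w,u,v)$ and $z'=(w',u',v')$ in $Z$, and $k\in C^\infty(M,\mathbb R)$, set
$$\Phi(z,z',k)=\det\begin{pmatrix}\langle ku,u'\rangle&\langle wu,u'\rangle\\ \langle kv,v'\rangle&\langle wv,v'\rangle\end{pmatrix}.$$
This function is jointly continuous, and linear in $k$. Let $\lambda,\lambda'$ be the eigenvalues belonging to $z,z'$. By the symmetry of $P$,
$$\lambda\langle wu,u'\rangle=\lambda'\langle w'u,u'\rangle,\qquad \lambda\langle wv,v'\rangle=\lambda'\langle w'v,v'\rangle. \tag{2}$$
So for $k=w'-w$ the first column is $\lambda/\lambda'-1$ times the second, and
$$\Phi(z,z',w'-w)=0. \tag{3}$$

*Step 2: the neighbourhood.* Given $z_0=(w_0,u_0,v_0)\in Z$, put
$$h=\langle w_0v_0,v_0\rangle\,|u_0|^2-\langle w_0u_0,u_0\rangle\,|v_0|^2 .$$
Then $h\ne0$, because $|u_0|^2$ and $|v_0|^2$ are independent. Hence $\Phi(z_0,z_0,h)=\int_Mh^2\,dv_g>0$. By continuity there are open sets $N\ni z_0$ in $Z$ and $K\ni h$ in $C^\infty(M,\mathbb R)$ such that $\Phi$ has no zero on $N\times N\times K$.

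*Step 3: $\pi(N)$ is nowhere dense.* Suppose that $\pi(N)$ is dense in a non-empty open set $U\subset W$. Choose $z\in N$ with $w=\pi(z)\in U$, and then $t>0$ so small that $w+th\in U$. The open set $U\cap(w+tK)$ is non-empty, so it contains $w'=\pi(z')$ for some $z'\in N$. Now $k=(w'-w)/t$ lies in $K$, and $\Phi(z,z',k)=0$ by (3). This contradicts Step 2. ∎

*Proof of Theorem 1.* Since $a\ne b$, the map $f\mapsto w=e^{(b-a)f/2}$ is a homeomorphism from $C^\infty(M,\mathbb R)$ onto $W$. The eigenvalues of $P_{e^fg}$ are real. With $u=e^{af/2}\kappa\varphi$, condition (A) gives
$$P_{e^fg}\varphi=\lambda\varphi\iff P_gu=\lambda wu. \tag{4}$$
Since $|u|^2=e^{af}|\varphi|^2$, the space $\ker(P_{e^fg}-\lambda)$ is uniform if and only if $V(w,\lambda)$ is. Proposition 3, with $P=P_g$, gives the first assertion.

Part 1 follows from (1). Part 2 is the case $r=1$. Part 3 follows from the definition of rigidity. ∎

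**Remark.** The proof uses neither ellipticity nor locality. Theorem 1 therefore holds, for smooth eigensections, for every symmetric family satisfying (A), including pseudodifferential and non-elliptic ones.

## 3. Proof of Theorem 2

We use three textbook facts about an elliptic operator $L$ of order $m\ge1$ on a closed manifold [LM, Chapter III, §§2 and 5]:

* the estimate $\|u\|_{H^m}\le C(\|Lu\|_{L^2}+\|u\|_{L^2})$;
* the compactness of the inclusion $H^m\subset L^2$;
* the smoothness of weak solutions of $Lu=0$.

**Lemma 4.** *Let $L_j$ be differential operators of order $m$ on a fixed bundle, whose coefficients converge to those of an elliptic operator $L$ of order $m$. Given an $L^2$-orthonormal $k$-tuple in each $\ker L_j$, a subsequence of these tuples converges in $L^2$ to an orthonormal $k$-tuple in $\ker L$.*

*Proof.* Let $u_j\in\ker L_j$ have $L^2$ norm one. Then
$$\|Lu_j\|_{L^2}=\|(L-L_j)u_j\|_{L^2}\le\varepsilon_j\|u_j\|_{H^m},\qquad\varepsilon_j\to0 .$$
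By the elliptic estimate, $(u_j)$ is bounded in $H^m$, and hence $Lu_j\to0$ in $L^2$. A subsequence of $(u_j)$ converges in $L^2$, and its limit lies in $\ker L$. Apply this to each entry of the tuple. Orthonormality passes to the limit. ∎

Fix a compact set $I\subset\mathbb R\setminus\{0\}$. For $k\ge2$ define
$$B_k=\{g\in X:\ \dim\ker(P_g-\lambda)\ge k\text{ for some }\lambda\in I\},$$
$$R_k=\{g\in X:\ \ker(P_g-\lambda)\text{ is rigid of dimension }k\text{ for some }\lambda\in I\}.$$
Closures and interiors are taken in $X$.

**Lemma 5.** *The set $B_k$ is closed, and $\overline{R_k}\subset R_k\cup B_{k+1}$.*

*Proof.* Let $g_j\to g$ with $g_j\in B_k$, and let $\lambda_j\in I$ be corresponding eigenvalues. Passing to a subsequence, assume $\lambda_j\to\lambda\in I$. In (B) we may assume $\tau_g=\mathrm{id}$, after replacing $\tau_{g'}$ by $\tau_g^{-1}\tau_{g'}$. Write $\tau_j=\tau_{g_j}$. Then
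$$L_j=\tau_j(P_{g_j}-\lambda_j)\tau_j^{-1}\ \longrightarrow\ L=P_g-\lambda ,$$
and Lemma 4 gives $g\in B_k$.

Now suppose also that each $\ker(P_{g_j}-\lambda_j)$ is rigid of dimension $k$, and that $g\notin B_{k+1}$. Then $\dim\ker L=k$, and we must show that $\ker L$ is uniform. Condition (B) does not say that the fibre products converge, so we also use the formal adjoints $L_j^*$, taken with respect to the $L^2$ product of $g$. They converge to $L^*=L$.

Define a bundle automorphism $S_j$ of $E_g$ by
$$(u,S_jv)\,dv_g=(\tau_j^{-1}u,\tau_j^{-1}v)\,dv_{g_j}. \tag{5}$$
The self-adjointness of $P_{g_j}$ says that $L_j^*S_j=S_jL_j$. Hence $\ker L_j^*=S_j\ker L_j$.

By rigidity and polarization, the functions $(\varphi,\psi)$ with $\varphi,\psi\in\ker(P_{g_j}-\lambda_j)$ are all multiples of one function. By (5), the same is true of the functions $(u,y)$ with $u\in\ker L_j$ and $y\in\ker L_j^*$.

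By Lemma 4, along a subsequence, orthonormal bases of $\ker L_j$ and of $\ker L_j^*$ converge in $L^2$ to bases $\{u_\alpha\}$ and $\{y_\beta\}$ of $\ker L$. Their pointwise products converge in $L^1$. Linear dependence of two vectors is a closed condition, so the functions $(u_\alpha,y_\beta)$ are all multiples of one function. Each $|u|^2$ with $u\in\ker L$ is a linear combination of them. Thus $\ker L$ is uniform, and $g\in R_k$. ∎

*Proof of Theorem 2.* Let $G\subset X$ be the set of metrics for which every eigenspace with non-zero eigenvalue is uniform. By Theorem 1 and Baire's theorem, $G$ is dense in each conformal class contained in $X$. So $G$ is dense in $X$.

The closed set $B_{r+1}$ is disjoint from $G$ by (1), so it is nowhere dense. Taking the union over the sets $I=\{1/n\le|\lambda|\le n\}$, $n\ge1$, proves part 1.

For part 2, assume the density hypothesis. Then each $R_k$ has empty interior. Let $k\ge2$ and consider the open set $U=(\operatorname{int}B_k)\setminus B_{k+1}$. We have $U\cap G\subset R_k$, so Lemma 5 gives
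$$U\subset\overline{R_k}\setminus B_{k+1}\subset R_k .$$
Hence $U$ is empty, and so $\operatorname{int}B_k\subset\operatorname{int}B_{k+1}$. It follows that $\operatorname{int}B_2\subset\operatorname{int}B_{r+1}=\varnothing$. The closed set $B_2$ is therefore nowhere dense. Taking the union over the same sets $I$ shows that the metrics with a multiple non-zero eigenvalue form a meagre set.

The converse holds because a residual subset of $X$ is dense, by Baire's theorem, and a one-dimensional eigenspace is not rigid. ∎

## 4. Non-rigidity at one metric is not enough

**Proposition 6.** *There is a spin structure on the flat torus $(\mathbb R^2/2\pi\mathbb Z^2,g)$ such that the Dirac operator $D_g$ has no rigid eigenspace, but $D_{e^fg}$ has no simple eigenvalue for any $f$.*

*Proof.* Take the spin structure whose spinors are the maps $\psi:\mathbb R^2\to\mathbb C^2$ that are $2\pi$-antiperiodic in each variable. Then
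$$D_g=-i(\sigma_1\partial_1+\sigma_2\partial_2),\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.$$
On the Fourier mode $e^{i\xi\cdot x}\,\mathbb C^2$, with $\xi\in(\mathbb Z+\frac12)^2$, the operator acts as $\xi_1\sigma_1+\xi_2\sigma_2$. This matrix has eigenvalues $\pm|\xi|$. The four frequencies $(\pm\xi_1,\pm\xi_2)$ are distinct, so every eigenspace of $D_g$ has dimension at least $4$. Since $r=2$, none is rigid, by (1).

Now consider the usual quaternionic structure $J\psi=\sigma_2\bar\psi$. It is antilinear, satisfies $J^2=-1$, and commutes with $D_g$ and with multiplication by real functions. It therefore preserves every space $V(w,\lambda)$. Such a space cannot be a complex line, since $J\psi=c\psi$ would give $-\psi=|c|^2\psi$. By (4), no eigenvalue of $D_{e^fg}$ is simple. ∎

Counting multiplicities over the quaternions does not rescue the one-metric statement. The eigenspaces of $D_g\oplus D_g$ have complex dimension at least $8$ in a bundle of rank $4$, so none is rigid. Yet every eigenvalue of $D\oplus D$ has quaternionic multiplicity at least two, for every conformal metric.
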